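\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\setlist[enumerate]{noitemsep,topsep=0pt,label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tmix}{T_{\mathrm{mix}}}
\newcommand{\trel}{T_{\mathrm{rel}}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{A sharp Lyapunov function and slow mixing\\ for subcritical lattice triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider triangulations $\sigma$ of $[0,n]^2\cap\Z^2$ with weight $\lambda^{|\sigma|}$, where $|\sigma|$ is the total edge length and $\lambda<1$. Stauffer introduced a height function with a parameter $\alpha$, and showed that for $1<\alpha<\lambda^{-1/2}$ it is a Lyapunov function for Glauber dynamics under arbitrary constraint edges. We prove that the exact range is $1<\alpha<\lambda^{-2}$. We also obtain the optimal exponential tail of edge lengths, and a bound $e^{O(n)}$ on the mixing time for all $\lambda<1$ and all constraints. We then show that this bound is attained. For all $\lambda<1$ close enough to $1$, fixing a sparse set of unit horizontal and vertical edges produces long-range correlations and mixing time $e^{\Omega(n)}$. Hence rapid mixing and decay of correlations, which Caputo, Martinelli, Sinclair and Stauffer conjectured for all $\lambda<1$, do not hold uniformly over constraints. The case without constraints remains open.
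\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{lattice triangulation} of $[0,n]^2$ is a subdivision of this square into triangles of area $1/2$ with integer vertices. All such triangulations have the same set of edge midpoints, so one can think of the edge $\sigma_x$ with midpoint $x$ as a spin. Give $\sigma$ the weight $\lambda^{|\sigma|}$, where $|\sigma|$ is the sum of the $\ell_1$ lengths of its edges. The associated Glauber dynamics moves by \emph{flips}, each of which replaces one diagonal of a parallelogram by the other.

Caputo, Martinelli, Sinclair and Stauffer~\cite{CMSS15} proved that, for small $\lambda$, correlations decay exponentially and the mixing time is $O(n^3)$. Both theorems hold uniformly over \emph{constraint edges}, that is, edges which are required to be present. They conjectured that rapid mixing and decay of correlations persist in the whole subcritical regime $\lambda<1$.

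The main tool available in this regime is due to Stauffer~\cite{S}. To each ground state edge $g$ he associated a function $\Psi_g$, in which an edge $e$ crossing $g$ has weight $\alpha^{|e|-|g|}$. For $1<\alpha<\lambda^{-1/2}$ he proved that $\Psi_g$ contracts in expectation whenever it is large. This too is uniform over constraint edges.

\paragraph{Our contribution.}
We first give the sharp form of Stauffer's theorem. The contraction holds if and only if $\alpha<\lambda^{-2}$ (Theorem~\ref{thm:lyapunov}). Moreover, an edge exceeds its ground state length by $\ell$ with probability $O(\lambda^\ell)$, which is optimal (Corollary~\ref{cor:tail}). The bound given by~\cite{S} is $\lambda^{(1/2-o(1))\ell}$.

The natural next question is whether such control of edge lengths implies rapid mixing for all $\lambda<1$, in the same generality. It does not. The Lyapunov function gives mixing time $e^{O(n)}$ (Theorem~\ref{thm:upper}), and for $\lambda$ close to $1$ there are constraints for which the mixing time is $e^{\Omega(n)}$ and correlations do not decay (Theorem~\ref{thm:slow}). Thus the worst mixing time over all constraints changes from polynomial to $e^{\Theta(n)}$ \emph{inside} the subcritical regime. Our constraints are horizontal and vertical unit edges, so they do not even alter the ground states.

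We do not settle the conjectures for the square without constraints. Our result shows that a proof of them cannot be uniform over boundary conditions.

\paragraph{Motivation and previous works.}
We refer to~\cite{CMSS15,S} for the role of lattice triangulations in combinatorics, algebraic geometry and physics. For $\lambda>1$ the mixing time is at least $e^{cn}$~\cite{CMSS15}. For $\lambda<1$ and $n\times k$ rectangles with $k$ fixed, it is of order $n^2$~\cite{CMSS16}. For the square, the best earlier bound we know of that covers all $\lambda<1$ is $e^{O(n^2)}$~\cite[Theorem~3.1]{CMSS16}, so Theorem~\ref{thm:upper} is an improvement also in the absence of constraints.

Our proof of Theorem~\ref{thm:lyapunov} keeps two ideas of~\cite{S}: increasing flips are charged to decreasing ones, and the critical configurations lie between two parallel lines. We organize the charging along $g$ rather than along trees of influence. To pass from a Lyapunov function to a Poincar\'e inequality we use the argument of Bakry, Barthe, Cattiaux and Guillin~\cite{BBCG}. Bounding relaxation times by cutting along small sets is familiar from spin systems, see~\cite{BKMP}. For Theorem~\ref{thm:slow} we build a perturbation of the low temperature Ising model out of thin rectangles. We analyze it by Zahradn\'{\i}k's version~\cite{Z} of Pirogov--Sinai theory, and find a bottleneck of the kind established for the Ising model by Thomas~\cite{T}.

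\section{Notation and statement of main results}\label{sec:results}
We use the setting of~\cite{S}. Let $\Lambda^0$ be the set of integer points of a lattice polygon, and let $\Lambda$ be the set of midpoints of its triangulations. Edges are open segments, $|e|$ is the $\ell_1$ length of $e$, and two edges \emph{cross} if they are distinct and intersect. A \emph{boundary condition} $\xi$ is a set of non-crossing edges which includes the boundary of the polygon. Let $\Omega^\xi$ be the set of triangulations containing $\xi$, and let $\pi^\xi$ be the probability measure on $\Omega^\xi$ proportional to $\lambda^{|\sigma|}$.

A step of the Glauber dynamics picks $x\in\Lambda$ uniformly. If $\sigma_x\notin\xi$ and $\sigma_x$ can be flipped to an edge $e$, the flip is made with probability $\lambda^{|e|}/(\lambda^{|e|}+\lambda^{|\sigma_x|})$. We call this number the \emph{rate} of the flip. Writing $\sigma'$ for the result of one step from $\sigma$, set
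$$
\cL f(\sigma)=|\Lambda|\,\big(\E_\sigma f(\sigma')-f(\sigma)\big).
$$
We denote by $\trel$ the inverse spectral gap of the dynamics, and by $\tmix$ the time it needs, from the worst initial state, to come within total variation distance $1/4$ of $\pi^\xi$.

Let $E^\xi$ be the set of edges that occur in some $\sigma\in\Omega^\xi$. Such an edge is a \emph{ground state edge} if no shorter edge of $E^\xi$ has the same midpoint, and $\G^\xi$ is the set of these edges. Every other edge of $E^\xi$ has a \emph{parent}, the unique shorter edge of $E^\xi$ to which it can be flipped. Write $e\preceq f$ if $e$ is reached from $f$ by taking parents zero or more times. For $\alpha>1$ and $g\in\G^\xi$, Stauffer's function is
$$
\Psi_g(\sigma)=\sum_{x\in\Lambda}\ \sum_{e\preceq\sigma_x\colon e\cap g\neq\emptyset}\alpha^{|e|-|g|}.
$$
We have $\Psi_g(\sigma)\geq1$, with equality if $g\in\sigma$. Say that $\alpha$ is \emph{admissible} if there are $\psi_0,\epsilon_0>0$, depending only on $\lambda$ and $\alpha$, such that for all $\Lambda^0$, $\xi$, $g$ and $\sigma$,
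$$
\Psi_g(\sigma)\geq\psi_0\quad\text{implies}\quad \E_\sigma\Psi_g(\sigma')\leq\Big(1-\frac{\epsilon_0}{|\Lambda|}\Big)\Psi_g(\sigma).
$$
The proof of~\cite[Theorem~2.3]{S} shows that every $\alpha\in(1,\lambda^{-1/2})$ is admissible.

\begin{theorem}\label{thm:lyapunov}
Let $\lambda\in(0,1)$ and $\alpha>1$.
\begin{enumerate}
\item If $\alpha<\lambda^{-2}$, there are $\epsilon,c_0>0$, depending only on $\lambda$ and $\alpha$, such that for all $\Lambda^0$, $\xi$, $g\in\G^\xi$ and all $\sigma\in\Omega^\xi$ not containing $g$,
\begin{equation}\label{eq:drift}
\cL\Psi_g(\sigma)\leq-\epsilon\Psi_g(\sigma)+c_0.
\end{equation}
In particular, $\alpha$ is admissible.
\item If $\alpha\leq\lambda^{-1}$, the constants can be chosen so that~\eqref{eq:drift} holds for all $\sigma\in\Omega^\xi$.
\item No $\alpha\geq\lambda^{-2}$ is admissible, and the conclusion of (ii) fails for every $\alpha>\lambda^{-1}$.
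\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tail}
For $\lambda\in(0,1)$ there is $C=C(\lambda)$ such that, for all $\Lambda^0$, $\xi$, $g\in\G^\xi$ and $\ell\geq0$,
$$
\pi^\xi\big(\text{some edge of length at least $|g|+\ell$ intersects $g$}\big)\leq C\lambda^\ell.
$$
For each even $\ell\geq2$ there are $\Lambda^0,\xi,g$ for which this probability is at least $\lambda^\ell/2$.
\end{corollary}

\begin{theorem}\label{thm:upper}
For $\lambda\in(0,1)$ there is $C=C(\lambda)$ such that $\trel\leq\exp(C\sqrt{|\Lambda|})$ for all $\Lambda^0$ and $\xi$. On the square $[0,n]^2$ we have $\tmix\leq e^{Cn}$ for all $\xi$.
\end{theorem}

\begin{theorem}\label{thm:slow}
For every $\delta>0$ there are $\lambda_0<1$ and $c>0$ with the following property. For all large $n$ there is a boundary condition $\xi$ on $[0,n]^2$, made of at most $\delta n^2$ horizontal and vertical unit edges, such that for every $\lambda\in[\lambda_0,1]$:
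\begin{enumerate}
\item $\tmix\geq e^{cn}$;
\item there are unit edges $e,e'$ at distance at least $cn$ with
$$
\big|\pi^\xi(e,e'\in\sigma)-\pi^\xi(e\in\sigma)\,\pi^\xi(e'\in\sigma)\big|\geq 1/32.
$$
\end{enumerate}
\end{theorem}

Sections~\ref{sec:crossings}--\ref{sec:consequences} prove the first three results. Sections~\ref{sec:network} and~\ref{sec:slow} prove Theorem~\ref{thm:slow}.

\section{Crossings of ground state edges}\label{sec:crossings}
We use the following standard facts from~\cite{CMSS15,S}. In a lattice triangle of area $1/2$, the length of the longest side is the sum of the other two lengths. An edge $e$ with $|e|\geq2$ is the longest side of exactly two such triangles, which form its \emph{minimal parallelogram}. Let $\psi(e)$ be the length of the shortest side of this parallelogram. A flip either exchanges the two diagonals of a unit square, or exchanges an edge $e$ with the other diagonal of its minimal parallelogram, which has length $|e|-2\psi(e)$.

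\begin{lemma}[{\cite[Proposition~4.4]{S}}]\label{lem:count}
Let $g\in\G^\xi$. Every edge of $E^\xi$ that intersects $g$ has length at least $|g|$. For $\ell\geq1$, at most $c\ell^4$ of these edges have length at most $|g|+\ell$, where $c$ is a universal constant.
\end{lemma}

In particular, if a unit diagonal of $E^\xi$ crosses $g$, then $g$ is the opposite diagonal. The next lemma is a local form of~\cite[Propositions~3.5, 4.2 and~4.5]{S}, and we include its proof.

\begin{lemma}\label{lem:triangle}
Let $g\in\G^\xi$, and let $T$ be a triangle of some $\sigma\in\Omega^\xi$, with longest side $e$.
\begin{enumerate}
\item If $g$ meets the interior of $T$, then $g$ crosses $e$.
\item If $f\preceq f'$ and $f$ intersects $g$, then so does $f'$.
\item If $a$ is another side of $T$ and $|a|\geq2$, then $\psi(a)\leq\psi(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write the vertices of $T$ as $0,u,u+v$, where $u,v$ is a basis of $\Z^2$ lying in one closed quadrant. In this basis, $T$ is half of the unit square and $e$ is its diagonal. Suppose $g$ does not cross $e$. Then $g$ has positive slope in these coordinates. Since it meets the open unit square, one endpoint has both coordinates at most $0$ and the other has both at least $1$. Hence $|g|\geq|u|+|v|$. But $g$ crosses a side of length $|u|$ or $|v|$, contradicting Lemma~\ref{lem:count}.

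(ii) We may assume that $f$ is the parent of $f'$. Then $g\neq f'$, and $g$ meets the interior of the minimal parallelogram of $f'$. Apply (i) to one of its two halves.

(iii) Let $b$ be the third side. If $|a|\leq|b|$, then $\psi(a)<|a|=\psi(e)$. Otherwise the short diagonal of the minimal parallelogram of $e$ has length $|a|-|b|$. Together with $a$ and a translate of $b$, it forms a triangle with longest side $a$. So $\psi(a)\leq|b|=\psi(e)$.
\end{proof}

We also recall from~\cite{CMSS15} the description of thin rectangles by lattice paths. For integers $t\equiv h\pmod 2$, the \emph{rung} at \emph{time} $t$ and \emph{height} $h$ is the edge from $(\frac{t-h}2,0)$ to $(\frac{t+h}2,1)$. It has midpoint $(\frac t2,\frac12)$ and length $|h|+1$. Two distinct rungs are disjoint exactly when their heights differ by at most the difference of their times. Hence triangulations of $[i,j]\times[0,1]$ correspond to \emph{paths} $h(2i),\dots,h(2j)$ that have steps $\pm1$ and start and end at $0$.

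\section{Proof of the Lyapunov function (Theorem~\ref{thm:lyapunov})}\label{sec:proof}
Fix $\alpha\in(1,\lambda^{-2})$ and put
$$
\theta=\alpha\lambda^2<1,\qquad \beta=\frac{(1-\theta)(\alpha-1)}{4\alpha}.
$$
Choose an integer $K\geq3$ with $4\theta^K\leq\beta/4$, and let $A=4\alpha^K/\beta$ and $K'=\log_\alpha A>K$. In this section $C$ denotes constants that depend only on $\lambda$ and $\alpha$.

Fix $\xi$, $g\in\G^\xi$ and $\sigma\in\Omega^\xi$ with $g\notin\sigma$. Let $e_1,\dots,e_k$ be the edges of $\sigma$ that cross $g$, in their order along $g$. Let $T_0,\dots,T_k$ be the triangles that $g$ passes through, so that $e_i$ separates $T_{i-1}$ from $T_i$. By Lemma~\ref{lem:triangle}(i), the longest side of each $T_i$ is among $e_1,\dots,e_k$. Define
$$
w(e)=\alpha^{|e|-|g|},\qquad W(e)=\frac{w(e)}{1+\lambda^{2\psi(e)}},\qquad S=\sum_{i=1}^kw(e_i).
$$
Taking a parent reduces the length by at least $2$, so Lemma~\ref{lem:triangle}(ii) gives
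\begin{equation}\label{eq:S}
S\geq(1-\alpha^{-2})\Psi_g(\sigma).
\end{equation}

\subsection{Proof overview}
The drift $\cL\Psi_g(\sigma)$ is a sum over flips, each of which contributes its rate times the change in $\Psi_g$. Decreasing flips occur at the local maxima of the sequence $|e_1|,\dots,|e_k|$. After discarding some minor flips, the increasing ones alternate with these maxima, and each costs at most $\theta$ times the gain at either neighboring maximum. This leaves one unmatched increasing flip in each run of long edges. A geometric argument shows that it can be chosen to be negligible.

\subsection{Handling minor flips}
Exchanging two unit diagonals does not change $\Psi_g$. Any other flip changes it only if the longer diagonal $f$ crosses $g$, and then by $\pm w(f)$. Thus a decreasing flip of $e_i$ contributes $-W(e_i)$.

Consider an increasing flip of an edge $a$ that changes $\Psi_g$. Then $g$ meets the interior of its parallelogram, so $a$ is a side of some $T_i$. Let $e$ be the longest side of $T_i$, which is not $a$, and let $b$ be the third side. The new edge has length $|e|+|b|=|a|+2|b|$, so the contribution of the flip is
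\begin{equation}\label{eq:inc}
\alpha^{|e|+|b|-|g|}\,\frac{\lambda^{2|b|}}{1+\lambda^{2|b|}}=\frac{\theta^{|b|}\,w(e)}{1+\lambda^{2|b|}}.
\end{equation}
Call the flip \emph{major} if $|b|<K$ and $|e|\geq2K$, and \emph{minor} otherwise. This does not depend on the choice of $T_i$, since the two triangles containing $a$ are congruent.

\begin{lemma}\label{lem:minor}
The minor flips contribute at most $\beta S/4+C$ in total.
\end{lemma}
\begin{proof}
Each $e_i$ plays the role of $e$ for at most four flips. By~\eqref{eq:inc}, the flips with $|b|\geq K$ contribute at most $4\theta^KS$. Those with $|e|<2K$ contribute at most $C$ by Lemma~\ref{lem:count}.
\end{proof}

For a major flip we have $|a|>K$ and $\psi(e)=|b|$. Its contribution is therefore at most $\theta W(e)$.

\subsection{Major flips and 1-dimensional configurations}
A \emph{run} is a maximal set $R=\{e_p,\dots,e_q\}$ of consecutive edges of length at least $K$. Put $S(R)=\sum_{e\in R}w(e)$. The \emph{end triangles} of $R$ are $T_{p-1}$ and $T_q$, and their longest sides are $e_p$ and $e_q$. For $p\leq i<q$, the longest side of $T_i$ is the longer of $e_i,e_{i+1}$, and the third side has length $\big||e_i|-|e_{i+1}|\big|\geq1$.

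Call an edge of $R$ a \emph{peak} if it is longer than all its neighbors in $R$, and let $f_1,\dots,f_s$ be the peaks in order. A peak is the longest side of both its triangles, and it is not in $\xi$ because it crosses $g$. So $f_j$ has a decreasing flip, which contributes $-W(f_j)$. Since lengths fall by at least $1$ per step on each side of a peak,
\begin{equation}\label{eq:peaks}
S(R)\leq\frac{2\alpha}{\alpha-1}\sum_{j=1}^sw(f_j)\leq\frac{4\alpha}{\alpha-1}\sum_{j=1}^sW(f_j).
\end{equation}

Now take a major flip with $e\in R$. If $a$ crosses $g$, it is the shortest edge between two consecutive peaks of $R$. If not, $a$ is the second longest side of an end triangle. So the major flips can occur at $s+1$ places, which alternate with the peaks. Let $v_0,\dots,v_s$ be their contributions, with $v_j=0$ if there is no major flip at the $j$th place.

By Lemma~\ref{lem:triangle}(iii), $W$ increases as we move up towards a peak. Hence $v_{j-1}$ and $v_j$ are both at most $\theta W(f_j)$. Set aside a smallest $v_j$, and match each of the others with the adjacent peak in the direction of that smallest one. By~\eqref{eq:peaks},
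\begin{equation}\label{eq:run}
\sum_{j=0}^sv_j-\sum_{j=1}^sW(f_j)\leq\min_jv_j-\beta S(R).
\end{equation}
Let $e_*$ be a shortest edge of $R$. It is $e_p$, or $e_q$, or the shortest edge between two consecutive peaks. In each case a major flip at the corresponding place has $|e|<|e_*|+K$, so
\begin{equation}\label{eq:min}
\min_jv_j\leq\alpha^Kw(e_*).
\end{equation}

\begin{lemma}\label{lem:1d}
If $v_0,v_s>0$ and $S(R)<Aw(e_*)$, then $|e_*|\leq|g|+(A+1)K'$.
\end{lemma}
\begin{proof}
We may assume $|e_*|>2K'$. The run has fewer than $A$ edges, all shorter than $|e_*|+K'$. Both end triangles carry major flips. Therefore each $T_i$ with $p-1\leq i\leq q$ has a side $b_i$ with $|b_i|<K'$.

Regard edges as vectors. For $p\leq i\leq q$ we have $|\det(b_{i-1},e_i)|=|\det(b_i,e_i)|=1$. So, for one choice of sign, $b_i\pm b_{i-1}$ is an integer multiple of $e_i$. It is shorter than $e_i$, hence zero. Thus the $b_i$ are all parallel. Let $D,D'$ be the lines in their direction through the two endpoints of $e_p$. By induction, each $e_i$ in $R$ joins $D$ to $D'$, and each $b_i$ lies on $D$ or $D'$.

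The closures of $g$ and $b_{p-1}$ share a point $y$. Indeed, if $p=1$, then $g$ starts at the vertex of $T_0$ opposite to $e_1$. If $p>1$, then $e_{p-1}=b_{p-1}$, as this is the only side of $T_{p-1}$ shorter than $K$. Likewise, the closures of $g$ and $b_q$ share a point $y'$. The segment $yy'$ crosses $e_p$, so $y$ and $y'$ lie on different lines, say $y\in D$ and $y'\in D'$. Then $y$ is within distance $K'$ of the endpoint of $e_p$ on $D$, and $y'$ is within distance $(q-p+1)K'$ of its endpoint on $D'$. This gives $|e_p|\leq|g|+(A+1)K'$.
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:lyapunov}]
(i) By~\eqref{eq:min} and Lemma~\ref{lem:1d}, every run satisfies $\min_jv_j\leq\beta S(R)/4$ or $|e_*|\leq|g|+(A+1)K'$. By Lemma~\ref{lem:count} there are at most $C$ runs of the second kind, and each has $\min_jv_j\leq C$. The same lemma gives $\sum_RS(R)\geq S-C$. Summing~\eqref{eq:run} over the runs and using Lemma~\ref{lem:minor},
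$$
\cL\Psi_g(\sigma)\leq-\tfrac34\beta S+\tfrac14\beta S+C.
$$
By~\eqref{eq:S}, this gives~\eqref{eq:drift} with $\epsilon=\beta(1-\alpha^{-2})/2$. Admissibility follows with $\epsilon_0=\epsilon/2$ and $\psi_0=\max\{2,2c_0/\epsilon\}$.

(ii) If $g\in\sigma$, then $\Psi_g(\sigma)=1$, and only a flip of $g$ can change this value. If that flip increases the length by $\ell$, it contributes at most $(\alpha\lambda)^\ell\leq1$. So it suffices to take $c_0\geq1+\epsilon$.

(iii) Let $\alpha\geq\lambda^{-2}$ and let $H$ be a positive integer. Take the polygon $[-2H-4,2H+4]\times[0,1]$ with no further constraints, and let $g$ be the rung at time $0$ and height $0$. A rung at time $t$ and height $h>0$ crosses $g$ if and only if $|t|<h$. Choose a path with values in $[0,H+1]$ that alternates between $H$ and $H+1$ for $|t|\leq H+2$. Exactly $H$ decreasing flips and $H+1$ increasing flips change $\Psi_g$, and
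$$
\cL\Psi_g(\sigma)=\frac{\alpha^{H+1}}{1+\lambda^2}\big((H+1)\alpha\lambda^2-H\big)>0.
$$
Since $\Psi_g(\sigma)\geq\alpha^{H+1}$ is arbitrarily large, $\alpha$ is not admissible.

Finally, for even $\ell\geq2$ take the parallelogram with vertices $(0,0)$, $(\ell/2,1)$, $(1,0)$ and $(1-\ell/2,-1)$. It has two triangulations. Its short diagonal $g$ has length $1$, and its long diagonal has length $\ell+1$ and probability $\lambda^\ell/(1+\lambda^\ell)$. So $\pi^\xi(\Psi_g)\geq(\alpha\lambda)^\ell/2$, which is unbounded if $\alpha>\lambda^{-1}$. On the other hand $\pi^\xi(\cL\Psi_g)=0$, so the conclusion of (ii) implies $\pi^\xi(\Psi_g)\leq c_0/\epsilon$.
\end{proof}

\section{Direct consequences of the Lyapunov function}\label{sec:consequences}
In this section $\alpha=1/\lambda$, and $C$ denotes constants that depend only on $\lambda$.

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
The event implies $\Psi_g\geq\lambda^{-\ell}$, and we just saw that $\pi^\xi(\Psi_g)\leq c_0/\epsilon$. Apply Markov's inequality. The parallelogram above gives the lower bound.
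\end{proof}

Let $\cE^\xi(f)=-\pi^\xi(f\cL f)$. This is the sum, over unordered pairs $\sigma,\eta$ differing by a flip, of $(f(\sigma)-f(\eta))^2$ times $\pi^\xi(\sigma)$ times the rate from $\sigma$ to $\eta$. Let $\tau(\xi)\geq0$ be the least constant such that $\Var_{\pi^\xi}(f)\leq\tau(\xi)\cE^\xi(f)$ for all $f$, so that $\trel=|\Lambda|\tau(\xi)$. We show that fixing a ground state edge speeds up relaxation by at most a constant factor.

\begin{proposition}\label{pro:oneedge}
For all $\xi$ and $g\in\G^\xi$ we have $1+\tau(\xi)\leq C\big(1+\tau(\xi\cup\{g\})\big)$.
\end{proposition}
\begin{proof}
Write $\pi=\pi^\xi$. A \emph{$g$-flip} is a flip in which one of the two diagonals crosses $g$. No other flip changes $\Psi_g$. Let $F$ be a connected component of $\Omega^\xi$ under $g$-flips, and let $\cE_F$ be the part of $\cE^\xi$ that comes from $g$-flips inside $F$.

If $\sigma\in F$ does not contain $g$, a longest edge of $\sigma$ crossing $g$ can be flipped, by Lemma~\ref{lem:triangle}(i). This flip either shortens the edge or turns a unit diagonal into $g$. Repeating it, we reach an element of $F$ that contains $g$. Along this \emph{descent}, $\Psi_g$ does not increase, $\pi$ does not decrease, and all rates are at least $1/2$.

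If $x$ is not the midpoint of $g$, the set $\{e\preceq\sigma_x\colon e\cap g=\emptyset\}$ is unchanged by $g$-flips, by Lemma~\ref{lem:triangle}(ii). When $\sigma_x$ does not cross $g$, it is the longest edge in this set. So an element of $F$ is determined by its edges that cross $g$. It follows that exactly one element $\eta_F\in F$ contains $g$. By Lemma~\ref{lem:count}, it also follows that $F_0=\{\sigma\in F\colon\Psi_g(\sigma)\leq2c_0/\epsilon\}$ has at most $C$ elements.

For real $u,u'$ and positive $y,y'$ we have $(u^2/y-u'^2/y')(y-y')\leq(u-u')^2$. Summing this over the $g$-flips in $F$ and using reversibility, any function $u$ on $F$ satisfies
$$
\sum_{\sigma\in F}\pi(\sigma)u(\sigma)^2\,\frac{-\cL\Psi_g(\sigma)}{\Psi_g(\sigma)}\leq\cE_F(u).
$$
Theorem~\ref{thm:lyapunov}(ii) and $\Psi_g\geq1$ then give
$$
\frac\epsilon2\sum_{\sigma\in F}\pi(\sigma)u(\sigma)^2\leq\cE_F(u)+c_0\sum_{\sigma\in F_0}\pi(\sigma)u(\sigma)^2.
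$$
With $u=1$ we obtain $\pi(F)\leq C\pi(\eta_F)$. Now take $u=f-f(\eta_F)$. The descent from $\sigma\in F_0$ stays in $F_0$, so Cauchy--Schwarz gives $\pi(\sigma)u(\sigma)^2\leq2|F_0|\cE_F(f)$. Hence
$$
\sum_{\sigma\in F}\pi(\sigma)\big(f(\sigma)-f(\eta_F)\big)^2\leq C\cE_F(f).
$$
Let $\bar f$ be the mean of $f$ under $\pi^{\xi\cup\{g\}}=\pi(\,\cdot\mid g\in\sigma)$. Summing over $F$,
\begin{align*}
\Var_\pi(f)\leq\pi\big((f-\bar f)^2\big)&\leq C\cE^\xi(f)+C\sum_F\pi(\eta_F)\big(f(\eta_F)-\bar f\big)^2\\
&\leq C\cE^\xi(f)+C\tau(\xi\cup\{g\})\,\pi(g\in\sigma)\,\cE^{\xi\cup\{g\}}(f).
\end{align*}
Since $\pi(g\in\sigma)\cE^{\xi\cup\{g\}}(f)\leq\cE^\xi(f)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By~\cite[Lemma~3.4]{CMSS15}, some $\bar\sigma\in\Omega^\xi$ consists only of ground state edges. They remain ground state edges when some of them are added to $\xi$. For a set $X$ of triangles of $\bar\sigma$, let $\xi_X$ consist of $\xi$ and all edges of $\bar\sigma$ that are not shared by two triangles of $X$.

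The planar separator theorem~\cite{LT} gives a partition $X=X_0\cup X_1\cup X_2$ with $|X_0|\leq\sqrt{8|X|}$ and $|X_1|,|X_2|\leq2|X|/3$, such that no triangle of $X_1$ shares an edge with one of $X_2$. Add to $\xi_X$ the at most $9\sqrt{|X|}$ sides of the triangles of $X_0$. The measure then becomes the product of those for $\xi_{X_1}$ and $\xi_{X_2}$, and $\cL$ becomes the sum of their generators. By Proposition~\ref{pro:oneedge},
$$
1+\tau(\xi_X)\leq C^{9\sqrt{|X|}}\max_{i=1,2}\big(1+\tau(\xi_{X_i})\big).
$$
We have $\tau(\xi_\emptyset)=0$, and $\bar\sigma$ has at most $|\Lambda|$ triangles. Iterating and summing a geometric series gives $\tau(\xi)\leq\exp(C\sqrt{|\Lambda|})$, which proves the first claim.

The transition matrix is an average of orthogonal projections, so its eigenvalues are nonnegative and $\tmix\leq1+\trel\log(4/\min\pi^\xi)$~\cite[Chapter~12]{LP}. On $[0,n]^2$ we have $|\sigma|=O(n^3)$ and $|\Omega^\xi|\leq2^{|\Lambda|}$~\cite{A}, so the logarithm is $O(n^3)$.
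\end{proof}

\section{Networks of thin rectangles}\label{sec:network}
We now construct the constraints of Theorem~\ref{thm:slow}. The idea is as follows. For $\lambda=1$, a triangulated rectangle of width one is a random walk bridge. Where two such rectangles cross, one of the two bridges has to visit zero. A bridge that visits zero at one crossing is more likely to do so at the next. This couples neighboring crossings, and we make the coupling strong by using many rectangles in parallel.

\subsection{The construction}
Let $r\geq1$ be an integer and put $d=4r-1$. Let $L$ be an integer much larger than $r$, and put $L'=\lfloor\sqrt2L\rfloor$. To each \emph{site} $z=(i,j)\in\Z^2$ associate the \emph{block}
$$
Q_z=[0,d]^2+i\,(2L,2r)+j\,(-2r,2L).
$$
To the bond between the sites $(0,0)$ and $(1,0)$ associate the $r$ \emph{bars}
$$
[-L,3L+d]\times[2k,2k+1],\qquad r\leq k<2r.
$$
They pass through the upper half of $Q_{(0,0)}$ and the lower half of $Q_{(1,0)}$. Define the bars of all other bonds of $\Z^2$ by translating along the lattice of blocks and rotating by $\pi/2$ about the center of $Q_{(0,0)}$.

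Let $m$ be odd, and let $B$ be the $m\times m$ box of sites centered at the origin. Keep the bars of all bonds inside $B$. For each of the $4m$ bonds from a site $z\in B$ to a site outside $B$, replace each bar by a \emph{short bar}, which lies in the same row or column and extends a distance $L'$ beyond $Q_z$ on both sides. Let $U$ be the union of all these bars, see Figure~\ref{fig:network}. It is invariant under the rotation above.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.11]
\foreach \a in {0,90,180,270}{
\begin{scope}[rotate around={\a:(10.5,12.5)}]
\fill[opacity=.45] (-10,2) rectangle (33,3);
\fill[opacity=.2] (-14,0) rectangle (17,1);
\fill[opacity=.2] (6,4) rectangle (37,5);
\end{scope}}
\end{tikzpicture}
\caption{The bars of a $2\times2$ array of sites with $r=1$. Short bars are lighter.}
\label{fig:network}
\end{figure}

Each block $Q_z$ with $z\in B$ is traversed by $2r$ horizontal and $2r$ vertical bars. These overlap in $4r^2$ unit squares, which we call \emph{junctions}. Consecutive blocks are about $2L$ apart, and no bar extends more than $\sqrt2L$ beyond its blocks. So for large $L$ the bars meet only at junctions. Horizontal bars occupy even rows and vertical bars occupy even columns. In particular, the four unit squares diagonally adjacent to a junction are not in $U$.

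\subsection{Triangulations as families of paths}
Define rungs and paths for every bar by translation and rotation. Suppose a bar has a junction centered at time $t$. Its rungs of height $0$ at times $t\pm1$ are two opposite sides of the junction. A path \emph{keeps} such a side if it vanishes at the corresponding time. The \emph{mark} of the path at the junction records the sides it keeps and the sign of the slope of its rung at time $t$.

The marks of the two bars at a junction are \emph{compatible} if their signs agree, and each of the two triangles into which the diagonal of that sign cuts the junction has a kept side.

\begin{lemma}\label{lem:paths}
Triangulations of $U$ are in bijection with families of paths, one for each bar, whose marks are compatible at every junction. Up to an additive constant, the total edge length is the sum of $|h(t)|$ over all paths and all times.
\end{lemma}
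\begin{proof}
We first show that every edge in the interior of $U$ is a rung. Otherwise it passes from one bar to another through two adjacent sides of a junction, say the left and top sides of $[0,1]^2$. If its slope is at most $1$, it enters the interior of $[1,2]^2$. If its slope is at least $1$, it enters the interior of $[-1,0]^2$. Neither square is in $U$.

Take a triangulation of $U$ and a bar. The edge with a given midpoint on the axis of the bar is a rung of this bar, with one exception. At the center of a junction it may be a rung of the other bar with $|h|\geq3$. That rung runs across our bar, which forces our two neighboring rungs to have height $0$. In this case we give our bar the unit diagonal with the same sign of slope. This defines a path for each bar.

In the exceptional case the marks are clearly compatible. Otherwise a diagonal of the junction is present. If one of its two triangles had no kept side, two of the edges would contain medians of that triangle, and would cross.

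Conversely, take a compatible family and draw all its rungs, retaining only the longer of the two at the center of each junction. Rungs of different bars could cross only in the interior of a junction. If one central rung has $|h|\geq3$, its path keeps neither side. The other path then keeps both, and none of its remaining rungs meets the interior of the junction. Otherwise the two central rungs are the same diagonal, and a path that keeps a side of one of the two triangles has no rung meeting the interior of that triangle. So we obtain non-crossing edges, one for each midpoint, that is, a triangulation. The two maps are inverse to each other. The discarded rung always has length $2$, which gives the formula for the length.
\end{proof}

A bar is \emph{open} at $z$ if its path keeps no side of any junction in $Q_z$, and \emph{blocked} at $z$ otherwise. If a bar is open at $z$, compatibility forces all $2r$ perpendicular bars to be blocked there. Define the \emph{state} $\omega_z$ to be $+$ if all horizontal bars are open at $z$, and $-$ if all vertical bars are. In every other case let $\omega_z$ be the list of all marks in $Q_z$, and call it \emph{mixed}. The set $\cS$ of states depends only on $r$. Write $2r+\nu(\omega_z)$ for the number of bars blocked at $z$. Then
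\begin{equation}\label{eq:nu}
\nu(+)=\nu(-)=0,\qquad \nu\geq1\ \text{ on mixed states}.
\end{equation}

\subsection{Reduction to a spin system}
\begin{proposition}\label{pro:reduction}
Let $\varepsilon>0$ and take $r$ with $(8/9)^{r/4}<\varepsilon$. For all large $L$ there is $\lambda_0<1$ such that, for $\lambda\in[\lambda_0,1]$ and all odd $m$, the law of $\omega\in\cS^B$ under the weighted measure on triangulations of $U$ is proportional to
$$
\prod_{\text{bonds }zz'\text{ in }B}k_{zz'}(\omega_z,\omega_{z'})\prod_{\text{bonds }zz'\colon z\in B,\,z'\notin B}k'_{zz'}(\omega_z).
$$
The functions $k,k'\geq0$ do not depend on $m$, and they satisfy:
\begin{enumerate}
\item $k(+,+)=k(-,-)=1$, and $k(+,-),k(-,+)\leq\varepsilon$;
\item $k\leq\varepsilon/|\cS|$ if one of the two states is mixed;
\item $k'\leq2$, and $k'(+),k'(-)\geq1/2$;
\item the family $k$ is invariant under translations, and under rotation by $\pi/2$ combined with a permutation of $\cS$ that exchanges $+$ and $-$.
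\end{enumerate}
\end{proposition}
\begin{proof}
If $\omega_z=+$, each vertical path takes the values $0,\pm1,0$ at each junction of $Q_z$, with the sign dictated by the horizontal path. Resetting all these values to $0,1,0$ is a bijection that preserves weights. Call a path with the latter values \emph{pinned} at $z$. For computing weights, the state $+$ thus means that the horizontal paths are open and the vertical ones are pinned, and the state $-$ means the reverse.

Each state now imposes separate conditions on the different bars. By Lemma~\ref{lem:paths}, the weight of $\omega$ is proportional to the product over the bars of
$$
Y=2^{-N}\sum_h\lambda^{\sum_t|h(t)|},
$$
where $N$ is the number of steps and $h$ ranges over the paths allowed by $\omega$. We use the subscripts $\mathrm o$ and $\mathrm p$ for open and pinned, with two subscripts for an ordinary bar and one for a short bar. Put $\kappa=(Y_{\mathrm{oo}}/Y_{\mathrm{pp}})^{1/2}$. Writing $j$ for the number of sites at which a bar is blocked, define
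$$
k_{zz'}=\kappa^{-(\nu(\omega_z)+\nu(\omega_{z'}))/4}\prod\frac{\kappa^jY}{Y_{\mathrm{oo}}},
\qquad
k'_{zz'}=\kappa^{-\nu(\omega_z)/4}\prod\frac{\kappa^jY}{Y_{\mathrm o}},
$$
with products over the $r$ bars of the bond. The powers of $\kappa$ attached to any site multiply to the constant $\kappa^{2r}$, so the product formula holds. Also $k(+,+)=k(-,-)=1$, and (iv) follows from the symmetry of the construction.

For the inequalities, take $\lambda=1$ and let $L\to\infty$ with $r$ fixed. Then $Y$ is a probability for simple random walk started at $0$. For even $t$, let $p(t)\sim\sqrt{2/(\pi t)}$ be the probability of being at $0$ at time $t$. A path blocked at $j$ sites visits $0$ in each of $j$ bounded time windows and again at its end. These times are of order $L$ away from each other and from the start, so
\begin{equation}\label{eq:blocked}
Y=O\big(L^{-(j+1)/2}\big).
\end{equation}
An ordinary bar has $8L+2d$ steps, and its blocks occupy the times $[2L,2L+2d]$ and $[6L,6L+2d]$. Let $\varrho=\varrho(r)>0$ be the probability that a walk entering a block at height $0$ is pinned there. Using~\eqref{eq:blocked} for the first relation, we have
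$$
Y_{\mathrm{oo}}\sim p(8L),\qquad Y_{\mathrm{pp}}\sim\varrho^2p(2L)^2p(4L),\qquad Y_{\mathrm{op}}=Y_{\mathrm{po}}\leq\varrho\,p(2L)\,p(6L).
$$
Hence $\kappa\sim2^{-1/4}/(\varrho\,p(2L))$, which is of order $\sqrt L$, and
$$
\frac{\kappa Y_{\mathrm{op}}}{Y_{\mathrm{oo}}}\leq(1+o(1))\frac{p(6L)}{\sqrt{p(8L)p(4L)}}=\Big(\frac89\Big)^{1/4}+o(1).
$$
So $k(+,-)$ and $k(-,+)$ are less than $\varepsilon$ for large $L$. For a short bar, $Y_{\mathrm o}\sim p(4L')$ and $Y_{\mathrm p}=\varrho\,p(2L')^2$. By the choice of $L'$,
$$
\frac{\kappa Y_{\mathrm p}}{Y_{\mathrm o}}\sim2^{-1/4}\sqrt{2L/L'}\longrightarrow1,
$$
so $k'(\pm)\to1$. By~\eqref{eq:blocked}, all factors $\kappa^jY/Y_{\mathrm{oo}}$ and $\kappa^jY/Y_{\mathrm o}$ are bounded. Thus~\eqref{eq:nu} gives $k,k'\to0$ whenever a mixed state is involved.

For large $L$, the finitely many inequalities in (i)--(iii) are therefore strict at $\lambda=1$. With $r$ and $L$ fixed, $k$ and $k'$ are continuous in $\lambda$. This gives $\lambda_0$.
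\end{proof}

\section{Proof of slow mixing (Theorem~\ref{thm:slow})}\label{sec:slow}
We apply Proposition~\ref{pro:reduction} with $\varepsilon$ a sufficiently small absolute constant. The states $+$ and $-$ are exchanged only by a rotation of the whole plane, so we cannot simply reverse the spins inside a contour. We first compare the two phases, following~\cite{Z} and~\cite[Chapter~7]{FV}.

\subsection{Comparison of the two phases}
Draw each site as a unit square, called a \emph{cell}, and identify each bond with the closed side shared by its two cells. A side is \emph{bad} unless its cells are both $+$ or both $-$. The \emph{faces} of a finite connected set $\Gamma$ of sides are the bounded components of $\mathbb R^2\setminus\Gamma$. For a face $V$, let $|V|$ be its area and $|\partial V|$ the number of sides in its boundary.

For $q=\pm$, let $Z^q(V)$ be the sum of $\prod k$ over the configurations that equal $q$ outside $V$ and whose bad sides all lie in the open set $V$. For a single cell this sum is $1$, and we then also set $Z^q(V)=1$ for mixed $q$.

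Suppose that $\Gamma$ is a connected component of the set of bad sides. Walking along the boundary of a face shows that all its cells touching $\Gamma$ have the same state, which we call the \emph{label} of the face. A face with a mixed label is a single cell. Such a cell has at least two bad sides, and a side belongs to only two cells, so Proposition~\ref{pro:reduction}(ii) provides a factor $1/|\cS|$ for each mixed label. There are at most $|\Gamma|$ faces. Hence, for a given state outside $\Gamma$,
\begin{equation}\label{eq:labels}
\sum_{\text{labels}}\ \prod_{\text{sides of }\Gamma}k\leq(3\varepsilon)^{|\Gamma|}.
\end{equation}
We also use that at most $16^j$ connected sets of $j$ sides contain a given vertex.

\begin{lemma}\label{lem:phases}
There is $\phi\in\mathbb R$ such that $\big|\log Z^q(V)-\phi|V|\big|\leq|\partial V|$ for every face $V$ and $q=\pm$.
\end{lemma}
\begin{proof}
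A \emph{$q$-contour} $\gamma$ is a configuration equal to $q$ outside a finite set, whose bad sides form a nonempty connected set. Let $|\gamma|$ be the number of these sides and $\rho(\gamma)$ the product of $k$ over them. Define
$$
\zeta(\gamma)=\rho(\gamma)\prod_{I}\frac{Z^{\gamma(I)}(I)}{Z^q(I)},
$$
where $I$ ranges over the faces of $\gamma$ and $\gamma(I)$ is the label of $I$. Group configurations by their outermost contours, and repeat this inside each face. This gives $Z^q(V)=\sum\prod\zeta(\gamma)$, summed over families of $q$-contours whose sets of bad sides are pairwise disjoint and lie in $V$.

Define $\hat Z^q(V)$ by the same sum with the weights $\hat\zeta(\gamma)=\min\{\zeta(\gamma),e^{4|\gamma|}\rho(\gamma)\}$. By~\eqref{eq:labels}, for every vertex $v$,
$$
\sum_{\gamma\ni v}\hat\zeta(\gamma)e^{|\gamma|}\leq\sum_{j\geq1}(48e^5\varepsilon)^j\leq\frac12.
$$
Under this condition the theorem of Koteck\'y and Preiss~\cite{KP} applies, with the size of a contour taken to be half its number of vertices. It gives
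$$
\log\hat Z^q(V)=\sum_{\cC\subset V}\Phi^q(\cC),\qquad\sum_{\cC\ni v}|\Phi^q(\cC)|\leq\frac12.
$$
Here $\cC$ ranges over finite families of $q$-contours with connected union, and $\Phi^q(\cC)$ depends only on the weights and intersections of the contours in $\cC$.

Let $N(\cdot)$ count vertices, and set $\phi_q=\sum_{\cC\ni v}\Phi^q(\cC)/N(\cC)$. By Proposition~\ref{pro:reduction}(iv), this number depends on neither $v$ nor $q$. Call it $\phi$, and note that $|\phi|\leq1/2$. The difference between $\log\hat Z^q(V)$ and $\phi N(V)$ comes from families that contain a vertex of $\partial V$, so it is at most $|\partial V|/2$ in absolute value. Assigning to each cell its lower left corner shows that $0\leq|V|-N(V)\leq|\partial V|$. Thus the lemma holds for $\hat Z^q$.

It remains to show that $\hat\zeta=\zeta$, which we do by induction on the enclosed area. If this holds for all contours inside the faces of $\gamma$, then $Z^\pm(I)=\hat Z^\pm(I)$ for each such face. Therefore
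$$
\zeta(\gamma)\leq\rho(\gamma)\exp\Big(2\sum_I|\partial I|\Big)\leq e^{4|\gamma|}\rho(\gamma).\qedhere
$$
\end{proof}

\subsection{The bottleneck}
Regard $B$ as a square made of $m^2$ cells. For $\omega\in\cS^B$, take the union of $\partial B$ and the bad sides inside $B$, and let $\Gamma(\omega)$ be its component containing $\partial B$. Let $J(\omega)$ be the number of sides of $\Gamma(\omega)$ that are not in $\partial B$.

\begin{lemma}\label{lem:interface}
For odd $m\geq3$, the probability that $J(\omega)\geq m/2$ is at most $e^{-m}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{pro:reduction}(iii) and Lemma~\ref{lem:phases}, the total weight is at least $2^{-4m}Z^+(B)\geq2^{-4m}e^{\phi m^2-4m}$.

If $J=j$, there are at most $16^{j+4m}$ choices for $\Gamma$. As in~\eqref{eq:labels}, the product of $k$ over its $j$ bad sides, summed over labels, is at most $3^{j+4m}\varepsilon^j$. The factors $k'$ contribute at most $2^{4m}$. The faces have total area $m^2$ and total boundary at most $2j+4m$. So, by Lemma~\ref{lem:phases}, the configurations inside them contribute at most $e^{\phi m^2+2j+4m}$. The probability in question is thus at most
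$$
(192e^2)^{4m}\sum_{j\geq m/2}(48e^2\varepsilon)^j,
$$
which is at most $e^{-m}$ when $\varepsilon$ is small enough.
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Choose $r$, $L$ and $\lambda_0$ by Proposition~\ref{pro:reduction}. Let $m$ be the largest odd integer not exceeding $n/(3L)$. For large $n$, an integer translate of $U$ fits in $[0,n]^2$. Let $\xi$ consist of the unit edges on its boundary and on the boundary of the square. There are $O(rLm^2+n)=O(rn^2/L+n)$ of them, which is at most $\delta n^2$ if $L$ and $n$ are large. Under $\pi^\xi$, the restriction of $\sigma$ to $U$ has the law considered in Proposition~\ref{pro:reduction}.

For each of the $4m$ bonds $b$ that join a site $z\in B$ to the outside, select a side $e_b$ of a junction in $Q_z$. Make the selection invariant under the rotation of $U$. Let $\chi_b=1$ if $e_b$ is horizontal and belongs to $\sigma$, or is vertical and does not. Otherwise let $\chi_b=-1$. If $\omega_z=\pm$, then $\chi_b=\pm1$. Put $M=\sum_b\chi_b$. The rotation shows that $M$ and $-M$ have the same law. A flip changes $M$ by at most $4$.

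Suppose that $J(\omega)<m/2$. At least $2m-J$ of the $2m$ rows and columns of $B$ contain no bond of $\Gamma(\omega)$ between two of their cells. These include at least one row and one column, so they all lie in the same face of $\Gamma(\omega)$. Their end cells touch $\partial B$, and hence carry the label of that face, which is $+$ or $-$. It follows that $|M|\geq4m-4J>2m$. By Lemma~\ref{lem:interface},
\begin{equation}\label{eq:M}
\pi^\xi(|M|\leq2m)\leq e^{-m}.
\end{equation}

By symmetry and~\eqref{eq:M}, the set $\{M>0\}$ has probability between $1/4$ and $1/2$. The dynamics can leave it only from $\{0<M\leq4\}$, which has probability at most $e^{-m}$. Its bottleneck ratio is therefore at most $4e^{-m}$. The mixing time is at least a quarter of the inverse of this ratio~\cite[Section~7.2]{LP}, so $\tmix\geq e^m/16$. This proves (i).

For (ii), symmetry and~\eqref{eq:M} give $\Var(M)\geq3m^2$. Expand this variance into $16m^2$ covariances, each at most $1$. For large $m$, at most $m^2$ of them involve two sites within distance $m/100$ of each other. Hence $\operatorname{Cov}(\chi_b,\chi_{b'})\geq1/8$ for some pair of bonds whose sites are farther apart. The edges $e_b$ and $e_{b'}$ are then at distance at least $cn$, and their indicators have covariance at least $1/32$ in absolute value.
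\end{proof}

\section{Open problems}
\begin{itemize}
\item Is the mixing time on the square without constraints polynomial for every $\lambda<1$, as conjectured in~\cite{CMSS15}? Theorem~\ref{thm:upper} gives only $e^{O(n)}$. In Theorem~\ref{thm:slow} the density $\delta$ of constraints is arbitrarily small, but $\lambda_0$ depends on $\delta$.
\item Determine the values of $\lambda$ for which the mixing time is polynomial uniformly over constraints. We have made no attempt to optimize $\lambda_0$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{A} E.~E. Anclin. An upper bound for the number of planar lattice triangulations. \emph{J. Combin. Theory Ser. A} 103 (2003), 383--386.
\bibitem{BBCG} D.~Bakry, F.~Barthe, P.~Cattiaux and A.~Guillin. A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case. \emph{Electron. Commun. Probab.} 13 (2008), 60--66.
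\bibitem{BKMP} N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres. Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} 131 (2005), 311--340.
\bibitem{CMSS15} P.~Caputo, F.~Martinelli, A.~Sinclair and A.~Stauffer. Random lattice triangulations: structure and algorithms. \emph{Ann. Appl. Probab.} 25 (2015), 1650--1685.
\bibitem{CMSS16} P.~Caputo, F.~Martinelli, A.~Sinclair and A.~Stauffer. Dynamics of lattice triangulations on thin rectangles. \emph{Electron. J. Probab.} 21 (2016). arXiv:1505.06161.
\bibitem{FV} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.
\bibitem{KP} R.~Koteck\'y and D.~Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.} 103 (1986), 491--498.
\bibitem{LP} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.
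\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36 (1979), 177--189.
\bibitem{S} A.~Stauffer. A Lyapunov function for Glauber dynamics on lattice triangulations. \emph{Probab. Theory Related Fields} 169 (2017), 469--521. Statement numbers refer to the 2015 preprint, arXiv:1504.07980.
\bibitem{T} L.~E. Thomas. Bound on the mass gap for finite volume stochastic Ising models at low temperature. \emph{Comm. Math. Phys.} 126 (1989), 1--11.
\bibitem{Z} M.~Zahradn\'{\i}k. An alternate version of Pirogov--Sinai theory. \emph{Comm. Math. Phys.} 93 (1984), 559--581.
\end{thebibliography}
\end{document}
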